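# Probing the $L_\mu-L_\tau$ Gauge Boson with Missing Muon Momentum at MUonE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the search for an invisibly decaying $L_\mu-L_\tau$ gauge boson $Z'$ at MUonE. The existing selection for $\mu e\to\mu eZ'$ was expected to be free of background. We show that it admits at least $6\times10^5$ double-scattering events, which limits its reach to couplings above $6\times10^{-4}$. We then show that the tracker can recognize a muon that has lost most of its energy, without a magnet. Counting large scattering angles in statistically independent triplets of hits rejects full-energy muons at the $10^{-13}$ level and opens the coherent channel $\mu N\to\mu NZ'$. With the same exposure, a pure beam and a perfect veto, the signal is 3–5 times that of the earlier proposal at 10–100 MeV, with about 0.1 mistagged events. The projected reach is $g\simeq2\times10^{-5}$ at these masses and $3\times10^{-4}$ at 1 GeV, well beyond the earlier kinematic limit of 300 MeV. A tighter selection that also removes two-body decays of beam kaons retains 1.3–1.9 times the earlier signal. All results are analytic projections for an idealized detector.

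## Introduction

The final Fermilab measurement of the muon $g-2$ [1] agrees with the current Standard Model (SM) prediction, the difference being $38(63)\times10^{-11}$ [2]. That prediction takes the hadronic vacuum polarization from lattice QCD, and the MUonE experiment [3] is designed to check it through elastic $\mu e$ scattering. To do so it will track about $5\times10^{14}$ muons, so it is also a natural place to look for light particles that couple to muons.

A standard example is the gauge boson $Z'$ of $L_\mu-L_\tau$ [4]. It couples with strength $\pm g$ to the second and third lepton generations, and decays to neutrinos if $m_{Z'}<2m_\mu$. NA64$\mu$ excludes $g\gtrsim6\times10^{-4}$ at masses of a few tens of MeV [5]. BABAR and neutrino tridents give limits of roughly $10^{-3}$ up to 1 GeV [6].

Asai, Hamaguchi, Nagata, Tseng and Wada [7] proposed to search for $\mu e\to\mu eZ'$ at MUonE. They require a muon angle above 1.5 mrad, an electron energy of 1–25 GeV, and no photon. For $15\ \mathrm{fb}^{-1}$, their benchmarks correspond to $2.4\times10^9g^2$ events at $m_{Z'}=10$ MeV and $1.2\times10^9g^2$ at 100 MeV. The rate vanishes near 300 MeV. They noted that a second scattering of the muon could imitate the signal, but expected it to be recognizable and did not evaluate it.

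Later MUonE studies use nuclear production as well, but rely on visible displaced decays [8,9]. Ref. [9] regards a missing-energy search as impossible because the outgoing muon energy is not measured. Such searches normally use a magnet [5,10]. Estimating momentum from multiple scattering is an old alternative [11], and Ariga et al. [12] proposed it for a $\mu N\to\mu NZ'$ search in the FASER$\nu$ emulsion detector.

In this letter we first show that the second scattering overwhelms the signal of Ref. [7]. We then adapt the idea of Ref. [12] to MUonE, where the tracker is thin and the false rate must be below $10^{-12}$. The new ingredient is a tag built from independent measurements, so that this very small rate follows from a single percent-level probability.

## Kinematics

We use the beam energy $E=150$ GeV and the luminosity of Ref. [7]. There are 40 stations, 1 m apart, followed by a calorimeter (ECAL) and a muon filter [3]. Each station has a 15 mm beryllium target, with $n_{\rm Be}=1.85\times10^{23}$ nuclei per cm². The $\mu e$ luminosity of $15\ \mathrm{fb}^{-1}$ then corresponds to $N_\mu=5.06\times10^{14}$ muons.

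We model the tracker of station $j$ as three planes $a_j,b_j,c_j$, placed 15, 55 and 95 cm behind the target, close to the layout of Ref. [9]. Each plane measures $10\times10\ \mathrm{cm}^2$, contains 1.28 mm of silicon, and gives both coordinates with the 10 μm resolution expected for tilted modules [13]. The silicon amounts to $n_{\rm Si}=1.92\times10^{22}\ \mathrm{cm}^{-2}$ per station. We neglect the air.

Let us begin with the selection of Ref. [7]. The elastic cross section at electron kinetic energy $T$ is

$$
\frac{d\sigma}{dT}=\frac{2\pi\alpha^2}{m_eT^2}\left(1-\frac{T}{T_{\max}}+\frac{T^2}{2E^2}\right),\qquad T_{\max}=140\ \text{GeV}. \tag{1}
$$

It gives 239 μb, or $3.6\times10^{12}$ events, for $1<T<25$ GeV. These events fail only the angular cut, since their muon deflection $\boldsymbol\theta_{\rm el}$ is below 1.2 mrad.

Suppose that the muon also scatters coherently on a nucleus in the same target, with momentum transfer $q$ and deflection $|\boldsymbol\delta|\ge q/E$. The cross section is $4\pi\alpha^2Z^2F^2\,dq^2/q^4$. For beryllium [14],

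$$
F=(1-0.0797\,t)\,e^{-t/4},\qquad t=q^2a^2,\qquad a=1.791\ \text{fm}. \tag{2}
$$

We keep only $q$ below the zero of $F$, so the density of $\boldsymbol\delta$ decreases with $|\boldsymbol\delta|$. Among discs of equal radius, the one centred at the origin then contains the most probability. Hence $|\boldsymbol\theta_{\rm el}+\boldsymbol\delta|>1.5$ mrad is at least as likely as $|\boldsymbol\delta|>1.5$ mrad, which holds whenever $q>225$ MeV. The cross section for this is

$$
\sigma_N=4\pi\alpha^2Z^2a^2\int_{4.17}^{12.5}\frac{dt}{t^2}\,F^2=0.93\ \mu\text{b}, \tag{3}
$$

where the integral equals $2.7\times10^{-3}$. The number of background events is therefore at least

$$
3.6\times10^{12}\times n_{\rm Be}\,\sigma_N=6.2\times10^5 . \tag{4}
$$

Quasi-elastic and inelastic scattering only add to this number.

These events contain no photon and no extra track. The nucleus recoils with about 3 MeV and stops inside the target. The two deflections are less than 15 mm apart, so they displace the track by about 20 μm or less and appear as one vertex.

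Even if this background were known exactly, a counting experiment would need $1.28\sqrt{6.2\times10^5}\simeq1000$ signal events for a 90% C.L. limit. The reach of Ref. [7] is thus no better than $g=6.5\times10^{-4}$ at 10 MeV and $9.2\times10^{-4}$ at 100 MeV. Cuts on the electron angle would reduce the background, and our bound concerns the selection as published.

The muon in these events keeps at least 125 GeV. This suggests selecting on the muon momentum instead. The recoil electron is then unnecessary, and we can use the larger rate of $\mu N\to\mu NZ'$.

Let the outgoing muon have momentum $p=yE$ and angle $\theta$, and put $x=1-y$. The relative transverse momentum of the muon and the $Z'$ is $P\simeq p\theta$. Define

$$
\bar m^2=x^2m_\mu^2+y\,m_{Z'}^2,\qquad D=P^2+\bar m^2 . \tag{5}
$$

At high energy, the amplitude is the Coulomb amplitude times the difference between emission after and before the scattering [15]. Summing over spins, including the longitudinal $Z'$, gives

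$$
\frac{d\sigma}{dy\,dP^2}=\frac{g^2}{8\pi^2x}\int\frac{4\pi\alpha^2Z^2F^2\,dq^2}{(q^2+q_z^2)^2}
\left[(1+y^2)\Big|\Delta\frac{\mathbf P}{D}\Big|^2+(x^4m_\mu^2+2y^2m_{Z'}^2)\Big|\Delta\frac1D\Big|^2\right]. \tag{6}
$$

Here $\mathbf q$ is the transverse momentum transfer and $q_z=D/(2Exy)$ the longitudinal one. The symbol $\Delta$ denotes the change under $\mathbf P\to\mathbf P+x\mathbf q$.

For small $q$, the azimuthal averages of the two squares are $x^2q^2(D^2-2P^2\bar m^2)/D^4$ and $2x^2q^2P^2/D^4$. We also have

$$
(1+y^2)\bar m^2-x^4m_\mu^2-2y^2m_{Z'}^2=yx^2(2m_\mu^2+m_{Z'}^2).
$$

Equation (6) then takes the known Weizsäcker–Williams form [16],

$$
\frac{d\sigma}{dy\,dP^2}=\frac{g^2\alpha^2Z^2}{2\pi}\,\frac{x\,\chi\,W}{D^2}, \tag{7}
$$

with

$$
W=1+y^2-2yx^2(2m_\mu^2+m_{Z'}^2)\frac{P^2}{D^2},\qquad
\chi=\ln\Big(1+\frac{q_c^2}{q_z^2}\Big)-\frac{q_c^2}{q_c^2+q_z^2}. \tag{8}
$$

We have set $F=1$ below $q_c=50$ MeV and dropped the positive contribution above it. This cutoff lies below both the nuclear form-factor scale and the expansion scale $\bar m/x\ge m_\mu$. Changing it by a factor of 1.5 changes the rate by about 10% for a light $Z'$ and 20% at 1 GeV. Atomic screening is negligible, since $q_z\gtrsim0.3$ MeV.

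As a check, set $m_{Z'}=0$ and $g=e$, and integrate over $P^2$ at fixed $\chi$. This gives the Bethe–Heitler spectrum $2\alpha^3Z^2\chi\,(\tfrac43-\tfrac43x+x^2)/(m_\mu^2x)$.

It remains to recognize a slow muon. From the measured transverse positions $\mathbf r$, we form the triplet angle

$$
\boldsymbol\kappa_j=\frac{\mathbf r(b_{j+1})-\mathbf r(c_j)}{0.6\ \text{m}}-\frac{\mathbf r(c_j)-\mathbf r(a_j)}{0.8\ \text{m}} . \tag{9}
$$

A deflection at or before $a_j$ leaves the three points collinear, and one at or after $b_{j+1}$ does not move them. Only four layers therefore contribute: $b_j$, $c_j$, target $j+1$ and $a_{j+1}$. Their weights are $w=\tfrac12,\ 1,\ \tfrac{11}{12},\ \tfrac23$.

Different triplets share neither a hit nor a scattering layer. **At fixed momentum, the $\boldsymbol\kappa_j$ are therefore independent.** This holds for any distribution of scattering angles and of individual hit errors, Gaussian or not.

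We obtain the distribution of one $\boldsymbol\kappa_j$ from Molière theory [17], which includes the Rutherford tail. A layer of thickness $X$ (in g/cm²) has the parameters [18]

$$
\Lambda_i^2=0.157\,\frac{Z(Z+1)X}{A}\ \text{MeV}^2,\qquad
\lambda_i^2=2.007\times10^{-5}Z^{2/3}(1+3.34Z^2\alpha^2)\ \text{MeV}^2 .
$$

This gives $\Lambda_i^2=0.966\ \text{MeV}^2$ for a target and $0.350\ \text{MeV}^2$ for a plane.

The Fourier transforms of the layers multiply, giving $\exp[-\xi(b-\ln\xi)]$ with $\xi=\Lambda^2k^2/4p^2$. Here

$$
\Lambda^2=\sum_i w_i^2\Lambda_i^2=1.40\ \text{MeV}^2,\qquad b=\ln\frac{\Lambda^2}{1.167\lambda^2}=9.99, \tag{10}
$$

and $\ln\lambda^2$ is the mean of $\ln(w_i^2\lambda_i^2)$ with weights $w_i^2\Lambda_i^2$.

The hit errors add $\sigma_\kappa=35.8$ μrad to each component of Eq. (9). They multiply the transform by $e^{-\sigma_\kappa^2k^2/2}$, which only shifts $b$. We therefore define

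$$
B-\ln B=b+\frac{2\sigma_\kappa^2p^2}{\Lambda^2},\qquad \theta_M^2=\frac{B\Lambda^2}{p^2},\qquad u=\frac{\kappa_c^2}{\theta_M^2}. \tag{11}
$$

Integrating the first two terms of Molière's expansion gives the probability that $|\boldsymbol\kappa_j|>\kappa_c$:

$$
f(p)=e^{-u}+\frac{u\,e^{-u}\,[\mathrm{Ei}(u)-\ln u]-1+e^{-u}}{B}+O(B^{-2}). \tag{12}
$$

## Search strategy and results

We impose the following conditions.

- **(i)** One incoming and one outgoing track meet in the target or the sensors of a station $v\ge2$, with $\theta>1$ mrad. The outgoing particle is identified as a muon.
- **(ii)** Among the next 16 triplets or fewer, starting with $\boldsymbol\kappa_{v+1}$, eight have $|\boldsymbol\kappa_j|>\kappa_c=150$ μrad. The muon may leave the tracker after the eighth.
- **(iii)** The event is vetoed if other visible particles carry more than 13 GeV in total.

The 13 GeV threshold is the one needed for photons in Ref. [7]. As in that work, we take the beam to consist of muons of known energy and the veto to be perfect. We return to both assumptions below.

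A SM event without neutrinos that passes (iii) has $p\ge137$ GeV. At this momentum $B=48.2$, $\theta_M=60.0$ μrad and $u=6.24$, so that $f=7.0\times10^{-3}$. Faster muons have smaller $f$. By independence and a union bound, the probability of passing (ii) is at most

$$
\binom{16}{8}f^8=7.4\times10^{-14}. \tag{13}
$$

The deflection in (i) occurs upstream of the layers that enter these triplets, so it is independent of them. For point nuclei, its probability per station is $2.02\ \text{MeV}^2/(137\ \text{MeV})^2=1.1\times10^{-4}$. This is a generous estimate. At such momentum transfers the form factors remove most of the coherent term, while incoherent scattering grows only with the nucleon number.

At most 30 stations have enough triplets behind them. Thus about $1.6\times10^{12}$ fast muons satisfy (i), and the number that are mistagged is

$$
N_{\rm mis}\lesssim1.6\times10^{12}\times7.4\times10^{-14}\simeq0.12 . \tag{14}
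$$

This number can be checked with data. Undeflected beam muons are about 300 times more numerous than those passing (i), so they measure $f$ and test the binomial law at the required level.

Let us turn to the signal. The efficiency of (ii), and the mean number of triplets used by a tagged muon, are

$$
\epsilon=\sum_{k=8}^{16}\binom{16}{k}f^k(1-f)^{16-k},\qquad
\bar n=\frac8f\left[1-\binom{16}{8}\frac{f^8(1-f)^9}{\epsilon}\right]. \tag{15}
$$

The second formula uses $n\binom{n-1}{7}=8\binom n8$, which turns the mean into the probability of nine successes in 17 trials.

A muon tagged at the $n$th triplet can originate in $38-n$ stations. It must stay inside the sensors over a distance $L\le(n+1.6)$ m, where it is displaced by $d=\theta L$.

We take a Gaussian beam of width 2 cm in both directions. This covers the widths of 0.9 and 1.9 cm reported for this beam line [19], together with the spread from multiple scattering. The fraction inside the $10\times10\ \mathrm{cm}^2$ square, averaged over azimuth, is 0.98, 0.92, 0.71 and 0.36 at $d=0$, 2, 4 and 6 cm. We use the lower envelope $0.95\,(1-d^2/d_0^2)$, with $d_0=7.4$ cm.

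The geometric factor is convex in $n$ over the relevant range, so replacing $n$ by $\bar n$ underestimates the yield. Define

$$
P_1=p\times1\ \text{mrad},\qquad P_0=\frac{p\,d_0}{(\bar n+1.6)\ \text{m}},\qquad \rho=\frac{\bar m^2+P_0^2}{\bar m^2+P_1^2}. \tag{16}
$$

The angular integral is then elementary:

$$
\int_{P_1^2}^{P_0^2}\frac{dP^2}{D^2}\Big(1-\frac{P^2}{P_0^2}\Big)=\frac{\rho-1-\ln\rho}{P_0^2}. \tag{17}
$$

We evaluate the slowly varying factors $\chi$ and $W$ at $P^2=(2P_1^2+P_0^2)/3$. This lies above the mean of $P^2$ and again slightly lowers the result. We obtain

$$
\frac{dN_{\rm sig}}{dp}=g^2\,\mathcal B_{\rm inv}\,K\,(38-\bar n)\,\epsilon\,x\,\chi\,W\,\frac{\rho-1-\ln\rho}{P_0^2}, \tag{18}
$$

where

$$
K=0.95\,\frac{\alpha^2N_\mu\,(16\,n_{\rm Be}+196\,n_{\rm Si})}{2\pi E}=7.1\times10^{10}\ \frac{\text{MeV}^2}{\text{GeV}} .
$$

The invisible branching ratio is $\mathcal B_{\rm inv}=1$ below $2m_\mu$. Above that it is $[1+(1+2r)\sqrt{1-4r}]^{-1}$, with $r=m_\mu^2/m_{Z'}^2$.

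**Table I.** Tag parameters and signal spectrum. The last two columns give $dN_{\rm sig}/dp$ in units of $10^8g^2/\text{GeV}$.

| $p$ [GeV] | $\theta_M$ [μrad] | $f$ | $\epsilon$ | $\bar n$ | $m_{Z'}=10$ MeV | $m_{Z'}=100$ MeV |
|---|---|---|---|---|---|---|
| 5 | 840 | 0.968 | 1.000 | 8.3 | 0.76 | 0.71 |
| 10 | 422 | 0.878 | 1.000 | 9.1 | 2.63 | 2.29 |
| 15 | 284 | 0.753 | 0.993 | 10.6 | 4.06 | 3.30 |
| 20 | 216 | 0.614 | 0.883 | 12.3 | 4.28 | 3.27 |
| 25 | 176 | 0.483 | 0.544 | 13.5 | 2.97 | 2.14 |
| 30 | 149 | 0.369 | 0.202 | 14.2 | 1.22 | 0.84 |
| 35 | 131 | 0.279 | 0.050 | 14.5 | 0.33 | 0.22 |

Table I lists the ingredients of Eq. (18). We integrate from 5 to 35 GeV with Simpson's rule on these points, and do the same for the other masses. The 90% C.L. reach is defined by $N_{\rm sig}=2.3$. Table II is our main result.

**Table II.** Signal yield and reach in $g$, compared with the two benchmarks of Ref. [7].

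| $m_{Z'}$ [MeV] | $N_{\rm sig}/g^2$ | Reach | Ref. [7], no background | Ref. [7], with Eq. (4) |
|---|---|---|---|---|
| 10 | $8.0\times10^9$ | $1.7\times10^{-5}$ | $3.1\times10^{-5}$ | $\ge6.5\times10^{-4}$ |
| 100 | $6.2\times10^9$ | $1.9\times10^{-5}$ | $4.4\times10^{-5}$ | $\ge9.2\times10^{-4}$ |
| 200 | $3.6\times10^9$ | $2.5\times10^{-5}$ | no benchmark | no benchmark |
| 300 | $9.9\times10^8$ | $4.8\times10^{-5}$ | no signal | no signal |
| 500 | $2.7\times10^8$ | $9.2\times10^{-5}$ | no signal | no signal |
| 1000 | $2.1\times10^7$ | $3.3\times10^{-4}$ | no signal | no signal |

The yield exceeds that of Ref. [7] by factors of 3.3 and 5.2 at the two benchmarks. Once Eq. (4) is included, the gain in coupling is a factor of about 40–50. The dependence on mass is weak below 200 MeV because $m_{Z'}^2$ enters Eq. (5) multiplied by $y\sim0.1$.

The weak process $\mu N\to\mu N\nu\bar\nu$ has the same signature. Its vector part is a continuum of $Z'$ bosons of mass $M$, with $g^2$ replaced by $G_F^2\sum g_V^2\,M^2dM^2/(12\pi^2)$ and $\sum g_V^2\simeq0.93$. Table II then gives at most about $5\times10^{-5}$ events per unit of $\ln M^2$. The axial part is of the same order, so this background is negligible.

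A real beam also contains hadrons. Pion decays give $\theta\le0.26$ mrad and fail (i), but kaon decays are dangerous. We take $K/\mu=3\times10^{-7}$, the lower end of the range quoted in Ref. [19], and a decay length of 1.13 km. Over 22 stations there are then $1.9\times10^6$ decays $K\to\mu\nu$. They are uniform in $y$ between 0.046 and 1, and lie on the curve

$$
(p\theta)^2=(1-y)(y\,m_K^2-m_\mu^2). \tag{19}
$$

Part of this curve crosses our signal region. Table II therefore applies to a beam with $K/\mu\lesssim10^{-12}$, which would require additional absorber.

Without extra absorber, the curve can be cut away. We add a fourth condition.

- **(iv)** The angle satisfies $\theta<3.5$ mrad, all 16 triplets are recorded, and at most four of them exceed 300 μrad.

For $1<\theta<3.5$ mrad, Eq. (19) allows only $p>66$ GeV or $6.9<p<7.3$ GeV.

On the upper branch, Eqs. (12) and (15) give $\epsilon\le5.4\times10^{-7}$ for the $1.1\times10^5$ decays below 75 GeV. They give $\epsilon\lesssim3\times10^{-8}$ for the remaining $10^6$. Together these leave less than 0.1 events.

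The lower branch contains $5\times10^3$ decays. Here each triplet exceeds 300 μrad with probability at least 0.758. Condition (iv) is then passed with probability at most $2.7\times10^{-5}$, which leaves 0.14 events.

For the signal, the probability of satisfying both counting conditions is at least the sum of the separate probabilities minus one. This gives 0.32, 0.77, 0.54, 0.20 and 0.05 at $p=15$, 20, 25, 30 and 35 GeV. We repeat the integration with these efficiencies, with $n=16$, and with the upper limit of Eq. (17) lowered to $\theta=3.5$ mrad. The result is

$$
N_{\rm sig}=3.1\times10^9g^2\quad(10\ \text{MeV}),\qquad N_{\rm sig}=2.3\times10^9g^2\quad(100\ \text{MeV}). \tag{20}
$$

These yields are still 1.3 and 1.9 times those of Ref. [7]. They correspond to a reach of $2.7\times10^{-5}$ and $3.2\times10^{-5}$.

## Discussions

We have shown that double scattering in one target spoils the published $\mu e\to\mu eZ'$ selection, and that the MUonE tracker supports a missing-momentum search in its place. The new search has a larger signal and extends the mass range from 300 MeV to 1 GeV. Under the stated assumptions it would improve on present limits by a factor of about 35 at 10 MeV and about three at 1 GeV. It requires storing the downstream hits of single tracks deflected by more than 1 mrad. These occur for at most about 0.3% of the muons, compared with 0.7% for elastic events.

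The search does not surpass the long-term plans of NA64$\mu$. Scaling the present limit by the planned statistics and a fourfold efficiency gain [19] gives $g\sim8\times10^{-5}$, $1\times10^{-5}$ and $4\times10^{-6}$ for its three future phases. Our reach at low mass lies between the first two and needs no dedicated beam time.

A spectrometer behind MUonE would close most of this gap. For $15<p<75$ GeV, $1<\theta<5$ mrad and 38 stations, Eq. (7) gives $9\times10^{10}g^2$ events at 10 MeV. This would correspond to $g\simeq5\times10^{-6}$, although we have not analyzed the backgrounds of that setup.

Several points need experimental study. The first is the veto. Setting $g=e$ in the light-boson yield gives $7\times10^8$ bremsstrahlung events, with photons above 115 GeV, so the veto inefficiency must be about $10^{-9}$. The same estimate for Ref. [7] gives $2\times10^8$ events, with photons as soft as 13 GeV. The two requirements are comparable, but neither has been demonstrated at MUonE. Hadronic final states must be vetoed equally well, which may call for an instrumented muon filter.

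Second, Eq. (14) assumes independent hits and correct track finding. Pile-up, accompanying secondaries, scattering in air and slow incoming muons lie outside our model. If the measured $f$ is larger than Eq. (12) predicts, $\kappa_c$ must be raised at some cost in signal. For example, $\kappa_c=180$ μrad halves $f$.

Finally, condition (iv) removes only isolated two-body kaon decays. We have not evaluated radiative and three-body decays, or decays next to a hard scattering. They call for a veto threshold well below 13 GeV and may leave a few events. A full detector simulation is needed to settle these points.
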